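# A direct proof of the duality theorems for vector-valued little Lipschitz spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** García-Lirola, Petitjean and Rueda Zoca proved that $S(M,X)^*=\mathcal F(M,X^*)$ and $\mathrm{lip}_\tau(M,X)^*=\mathcal F(M,X^*)$, assuming uniform separation of points and the approximation property. We give short, self-contained proofs of both theorems. The first rests on the Hahn–Banach theorem. The second also uses weak\* compactness and the scalar Riesz representation theorem. We use no spaces of compact operators, injective tensor products, vector measures or Radon–Nikodým property. The scalar duality theorems of Dalet and Kalton are not assumed: they are the case $X=\mathbb R$.

## 1. The theorem

Banach spaces are real, and $B_X$ is the closed unit ball of $X$. Let $(M,d)$ be a metric space with a base point $0$ and at least two points. It is *proper* if its closed balls are compact.

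Let $\mathrm{Lip}_0(M,X)$ be the space of Lipschitz maps $f:M\to X$ with $f(0)=0$, normed by the Lipschitz constant. The free space $\mathcal F(M)$ is the closed span of the evaluations $\delta_p$ in $\mathrm{Lip}_0(M,\mathbb R)^*$. The map $p\mapsto\delta_p$ is an isometry. Each $f\in\mathrm{Lip}_0(M,X)$ extends to an operator $\mathcal F(M)\to X$ of the same norm, which we also call $f$. In terms of the *molecules* $m_{pq}$, we have

$$\|f\|=\sup_{p\ne q}\|f(m_{pq})\|,\qquad m_{pq}=\frac{\delta_p-\delta_q}{d(p,q)}.$$

We consider three subspaces of $\mathrm{Lip}_0(M,X)$.

- $\mathrm{lip}(M,X)$ consists of those $f$ with $f(m_{pq})\to0$ uniformly as $d(p,q)\to0$.
- $S(M,X)$ consists of those $f\in\mathrm{lip}(M,X)$ with $f(m_{pq})\to0$ uniformly as $\max\{d(0,p),d(0,q)\}\to\infty$.
- For a topology $\tau$ on $M$, $\mathrm{lip}_\tau(M,X)$ consists of the $\tau$-to-norm continuous $f\in\mathrm{lip}(M,X)$.

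A subspace $G\subset\mathrm{Lip}_0(M,\mathbb R)$ *separates points uniformly* if there is a constant $c$ such that, whenever $p\ne q$, some $g\in G$ has $\|g\|\le c$ and $g(m_{pq})=1$. A Banach space has the *approximation property* (AP) if its identity can be approximated, uniformly on each compact set, by bounded finite-rank operators.

The vector-valued free space is the projective tensor product
$$\mathcal F(M,Y)=\mathcal F(M)\widehat\otimes_\pi Y.$$
Its dual is $\mathrm{Lip}_0(M,Y^*)$, so this agrees with its definition in [5] as a closed span of evaluation functionals. Recall that every element of a projective tensor product is an absolutely convergent series of elementary tensors.

For any subspace $E\subset\mathrm{Lip}_0(M,X)$ there is a canonical operator of norm at most one,

$$J:\mathcal F(M,X^*)\to E^*,\qquad J(\gamma\otimes x^*)(f)=x^*(f(\gamma)).$$

**Theorem.** *Let $X$ be a Banach space, and assume one of the following.*

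**(A)** *$M$ is proper, $E=S(M,X)$ and $G=S(M,\mathbb R)$.*

**(B)** *$M$ is separable and bounded, $\tau$ is a compact topology on $M$ for which $d$ is lower semicontinuous on $M\times M$, $E=\mathrm{lip}_\tau(M,X)$ and $G=\mathrm{lip}_\tau(M,\mathbb R)$.*

*Then:*

**(i)** *For each $\varphi\in E^*$ and $0<\varepsilon<1$ there is $u\in\mathcal F(M,X^*)$ with $Ju=\varphi$ and $\|u\|\le\|\varphi\|/(1-\varepsilon)$.*

**(ii)** *If $G$ separates points uniformly, and $\mathcal F(M)$ or $X^*$ has the AP, then $J$ is injective.*

*Consequently, under the hypotheses of* (ii), *$J$ is an isometry of $\mathcal F(M,X^*)$ onto $E^*$.*

The last assertion follows by applying (i) to $\varphi=Ju$. By injectivity, $\|u\|\le\|Ju\|/(1-\varepsilon)$ for every $\varepsilon\in(0,1)$.

Case (A) is [5, Theorem 2.4]. Case (B) contains [5, Theorem 2.9]. That theorem assumes that $M$ is separable, complete and bounded, that $\tau$ is compact and metrizable, and that

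$$d(p,q)=\sup_{g\in B_G}|g(p)-g(q)|\qquad(p,q\in M).\tag{P}$$

Condition (P) makes $d$ a supremum of $\tau$-continuous functions, hence lower semicontinuous. It also gives uniform separation with $c=2$.

## 2. Previous proofs and what is new

Johnson [8] proved the corresponding biduality theorem for compact Hölder spaces. The two general theorems are due to García-Lirola, Petitjean and Rueda Zoca [5]. Their proof has four stages.

1. The scalar duality $G^*=\mathcal F(M)$ is quoted from Dalet [1] in case (A) and from Kalton [9] in case (B).
2. The space $E$ is identified with the space of compact weak\*-to-weak continuous operators $X^*\to G$. This is [6, Theorem 5.2] in case (A). In case (B) it is [5, Lemma 2.7 and Theorem 2.8], through a description of the compact subsets of $G$.
3. Using the AP, that operator space is identified with the injective tensor product $G\widehat\otimes_\varepsilon X$.
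4. Separable duals have the Radon–Nikodým property, so Grothendieck's duality theorem [10, Theorem 5.33] gives $(G\widehat\otimes_\varepsilon X)^*=G^*\widehat\otimes_\pi X^*$.

Later work changes individual stages. In [4], Kalton's scalar theorem is derived from the Petunin–Plichko theorem, without metrizability of $\tau$. For compact $M$ and the norm $\max\{\|f\|_\infty,\mathrm{Lip}(f)\}$, Izumi [7] follows Johnson and uses vector measures in place of stages 2 and 3, but keeps stages 1 and 4. I know of no earlier proof that avoids those two stages.

**What is new is a proof that uses none of the four stages.** We expand a functional on $E$ directly as a series $\sum\gamma_n\otimes x_n^*$ in which the $\gamma_n$ are molecules. The expansion already has the sharp norm bound, so only injectivity remains to be checked. This also shows that uniform separation and the AP are needed only for injectivity.

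The individual devices are classical.

- Section 3 uses a vector-valued form of the embedding of little Lipschitz spaces into $c_0$ due to Kalton [9] and Dalet [1]. See [2] for scalar duality arguments with $c_0$-coordinates.
- Section 4 adapts Kalton's compact set of difference quotients [9, Theorem 6.2]. Representing functionals by measures on such a set goes back to de Leeuw. The covering argument is in the spirit of Fonf and Lindenstrauss's work on boundaries.
- Section 5 uses the usual max–min interpolation (see [11, Chapter 4]) and the elementary half of Grothendieck's criterion for the AP (see [10, Chapter 4]).

Each is proved below in the form needed. Statement (i) is analogous to Feder and Saphar's description of the dual of a space of compact operators [3], which we do not use.

## 3. Proof of (i) in case (A)

For $p\ne q$ put
$$\rho(p,q)=d(0,p)+d(0,q)+\frac1{d(p,q)}.$$
By the definition of $S(M,X)$, each $f\in E$ satisfies $f(m_{pq})\to0$ as $\rho(p,q)\to\infty$.

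Since $M$ is proper and $(p,q)\mapsto m_{pq}$ is continuous, each of the sets
$$\{m_{pq}:k\le\rho(p,q)\le k+1\},\qquad k=0,1,2,\dots,$$
is compact. Choose a finite $\varepsilon$-net in each. List these nets one after another as a sequence $(\gamma_n)$, padded with zeros if the list is finite.

Then $Tf=(f(\gamma_n))_n$ belongs to $c_0(X)$ for every $f\in E$. Every molecule is within $\varepsilon$ of some $\gamma_n$, so
$$(1-\varepsilon)\|f\|\le\|Tf\|\le\|f\|.$$

By Hahn–Banach, the functional $Tf\mapsto\varphi(f)$ extends to an element $(x_n^*)$ of $c_0(X)^*=\ell_1(X^*)$ with $\sum\|x_n^*\|\le\|\varphi\|/(1-\varepsilon)$. Thus $\varphi(f)=\sum x_n^*(f(\gamma_n))$ for all $f\in E$, and $u=\sum\gamma_n\otimes x_n^*$ is as required. ∎

## 4. Proof of (i) in case (B)

**A compact set.** We claim that
$$V=\{J(m_{pq}\otimes x^*):p\ne q,\ x^*\in B_{X^*}\}\subset E^*$$
is weak\* compact. Given a net $v_i=J(m_{p_iq_i}\otimes x_i^*)$ in $V$, pass to a subnet along which $p_i\to p$ and $q_i\to q$ in $\tau$, $x_i^*\to x^*$ weak\*, and $d(p_i,q_i)\to t<\infty$. Lower semicontinuity gives $d(p,q)\le t$.

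If $t=0$, then $v_i\to0\in V$, because $E\subset\mathrm{lip}(M,X)$. If $t>0$, the $\tau$-to-norm continuity of each $f\in E$ gives
$$v_i(f)\to \frac{x^*(f(p)-f(q))}{t}.$$
This limit functional is $0$ if $p=q$, and is $J\big(m_{pq}\otimes\frac{d(p,q)}t x^*\big)$ otherwise. In both cases it lies in $V$, which proves the claim.

Since $\|f\|=\sup_{v\in V}|v(f)|$, the space $E$ embeds isometrically in $C(V)$. By Hahn–Banach and the Riesz representation theorem, there is a signed Borel measure $\mu$ on $V$ such that
$$\varphi(f)=\int_Vv(f)\,d\mu(v)\quad(f\in E),\qquad|\mu|(V)=\|\varphi\|.$$

**From the integral to a series.** As $M$ is separable, there is a sequence $(\gamma_n)$ of molecules that is norm dense in the set of all molecules. Hence $V$ is covered by the convex symmetric sets
$$C_n=J(\gamma_n\otimes B_{X^*})+\varepsilon B_{E^*}.$$
They are weak\* compact, because $x^*\mapsto J(\gamma_n\otimes x^*)$ is the adjoint of $f\mapsto f(\gamma_n)$. So the sets $A_n=(V\cap C_n)\setminus\bigcup_{k<n}C_k$ form a Borel partition of $V$. Put
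$$a_n=|\mu|(A_n),\qquad\varphi_n(f)=\int_{A_n}v(f)\,d\mu(v).$$
Then $\sum a_n=\|\varphi\|$ and $\sum\varphi_n=\varphi$.

For every $f\in E$ we have $\varphi_n(f)\le a_n\max_{v\in C_n}v(f)$. By Hahn–Banach separation in the weak\* topology, $\varphi_n\in a_nC_n$. That is, there is $x_n^*\in X^*$ with
$$\|x_n^*\|\le a_n,\qquad\|\varphi_n-J(\gamma_n\otimes x_n^*)\|\le\varepsilon a_n.$$
Therefore $u_0=\sum\gamma_n\otimes x_n^*$ satisfies $\|u_0\|\le\|\varphi\|$ and $\|\varphi-Ju_0\|\le\varepsilon\|\varphi\|$.

Repeat the construction with $\varphi-Ju_0$ in place of $\varphi$, and so on. This gives $u_0,u_1,\dots$ with $\|u_k\|\le\varepsilon^k\|\varphi\|$ and $\varphi=\sum Ju_k$. Take $u=\sum u_k$. ∎

## 5. Proof of (ii) in both cases

**Step 1: $G$ separates the points of $\mathcal F(M)$.** The space $G+\mathbb R1$ is stable under pointwise maxima and minima. Indeed, if $w$ is $\max(g,g')$ or $\min(g,g')$, then
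$$|w(p)-w(q)|\le\max\{|g(p)-g(q)|,\ |g'(p)-g'(q)|\}.$$

Fix $h\in\mathrm{Lip}_0(M,\mathbb R)$ with $\|h\|\le1$. For $a,b\in M$ there is a $c$-Lipschitz function $g_{ab}\in G+\mathbb R1$ that agrees with $h$ at $a$ and $b$. If $a=b$, take a constant. Otherwise, multiply the function given by uniform separation by $h(m_{ab})$ and add a constant.

For a finite set $A\subset M$ containing $0$, put
$$g_A=\max_{a\in A}\,\min_{b\in A}\,g_{ab}.$$
At a point $p\in A$, each inner minimum is at most $g_{ap}(p)=h(p)$, with equality when $a=p$. So $g_A=h$ on $A$. In particular $g_A(0)=0$, whence $g_A\in G$ and $\|g_A\|\le c$.

As $A$ increases, the bounded net $(g_A)$ converges to $h$ at each $\delta_p$, and therefore at each element of $\mathcal F(M)$. Thus an element annihilated by $G$ is annihilated by every $h$, and is zero.

**Step 2: testing on rank-one maps.** Suppose that $Ju=0$, and write $u=\sum\gamma_n\otimes x_n^*$ with $\sum\|\gamma_n\|\|x_n^*\|<\infty$. For $g\in G$ and $x\in X$, the map $p\mapsto g(p)x$ belongs to $E$. Evaluating $Ju$ on it gives
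$$g\Big(\sum_n x_n^*(x)\gamma_n\Big)=0.$$
By Step 1, $\sum x_n^*(x)\gamma_n=0$ for every $x\in X$. Hence $\sum h(\gamma_n)x_n^*=0$ in $X^*$ for every $h\in\mathcal F(M)^*$, and so
$$(h\otimes x^{**})(u)=0\qquad(h\in\mathcal F(M)^*,\ x^{**}\in X^{**}).\tag{1}$$

**Step 3: the approximation property.** Condition (1) is symmetric in the two factors. Call them $Y$ and $Z$, where $Y$ has the AP. Write $u=\sum y_n\otimes z_n$ with $y_n\to0$ and $\sum\|z_n\|<\infty$. This is possible by rescaling, since every summable positive sequence remains summable after multiplication by a suitable sequence tending to infinity.

If $R=\sum_{j=1}^k y_j^*(\cdot)e_j$ is a finite-rank operator on $Y$, then (1) gives
$$\sum_nRy_n\otimes z_n=\sum_{j=1}^k e_j\otimes\sum_n y_j^*(y_n)z_n=0.$$
Therefore
$$\|u\|=\Big\|\sum_n(y_n-Ry_n)\otimes z_n\Big\|\le\sup_n\|y_n-Ry_n\|\cdot\sum_n\|z_n\|.$$
The set $\{y_n:n\ge1\}\cup\{0\}$ is compact, so the AP makes the right-hand side arbitrarily small. Hence $u=0$, and the Theorem is proved. ∎

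## 6. Two by-products

Nothing in this section is needed for the Theorem.

**The embedding into $c_0(X)$.** Section 3 embeds $S(M,X)$ almost isometrically into $c_0(X)$, for every proper $M$ and every $X$. The hereditary Dunford–Pettis property in [5, Theorem 3.2] is deduced from such an embedding, obtained there under the AP and uniform separation. The embedding needs neither hypothesis.

**Norm attainment.** The function $\rho$ also gives a short proof of [5, Theorem 4.4]. That theorem is the following statement for $Y=X^{**}$, under the extra assumptions that $X^*$ has the Radon–Nikodým property and that $\mathcal F(M)$ or $X^*$ has the AP. The statement for all $Y$ is known from [4], through the Radon–Nikodým property of $\mathcal F(M)$. The direct argument below is close to the use of non-local maps in [12].

**Proposition.** *Let $M$ be proper, and suppose that $S(M,\mathbb R)$ separates points uniformly. For every Banach space $Y$, the maps that attain their norm at a molecule are dense in $\mathrm{Lip}_0(M,Y)$.*

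*Proof.* Let $f\ne0$ and $0<\varepsilon<\|f\|$. Choose a molecule $m$ with $\|f(m)\|>\|f\|-\varepsilon$, and $g\in S(M,\mathbb R)$ with $g(m)=1$ and $\|g\|\le c$. Put
$$f'=f+\varepsilon\,g(\cdot)\,\frac{f(m)}{\|f(m)\|}.$$
Then $\|f'-f\|\le c\varepsilon$ and $\|f'(m)\|>\|f\|$. For a sufficiently large $r$,
$$\|f'(m_{pq})\|\le\|f\|+\varepsilon|g(m_{pq})|<\|f'(m)\|\quad\text{whenever }\rho(p,q)>r.$$
So $\|f'\|$ is the supremum of the continuous function $(p,q)\mapsto\|f'(m_{pq})\|$ over the compact set $\{\rho\le r\}$, and it is attained. ∎

## References

1. A. Dalet, *Free spaces over some proper metric spaces*, Mediterr. J. Math. 12 (2015), 973–986.
2. L. D'Onofrio, *A scalar $c_0$-approximation criterion and gap-coordinate preduals for Lipschitz-free spaces*, arXiv:2606.22577.
3. M. Feder and P. Saphar, *Spaces of compact operators and their dual spaces*, Israel J. Math. 21 (1975), 38–49.
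4. L. García-Lirola, C. Petitjean, A. Procházka and A. Rueda Zoca, *Extremal structure and duality of Lipschitz free spaces*, Mediterr. J. Math. 15 (2018); arXiv:1707.09307.
5. L. García-Lirola, C. Petitjean and A. Rueda Zoca, *On the structure of spaces of vector-valued Lipschitz functions*, Studia Math. 239 (2017); arXiv:1606.05999. Numbering follows the June 2016 preprint.
6. L. García-Lirola and A. Rueda Zoca, *Unconditional almost squareness and applications to spaces of Lipschitz functions*, J. Math. Anal. Appl. 451 (2017); arXiv:1605.04699.
7. S. Izumi, *On the second dual space of Banach space of vector-valued little Lipschitz functions*, arXiv:2009.09721.
8. J. A. Johnson, *Banach spaces of Lipschitz functions and vector-valued Lipschitz functions*, Trans. Amer. Math. Soc. 148 (1970), 147–169.
9. N. J. Kalton, *Spaces of Lipschitz and Hölder functions and their applications*, Collect. Math. 55 (2004), 171–217.
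10. R. A. Ryan, *Introduction to Tensor Products of Banach Spaces*, Springer, 2002.
11. N. Weaver, *Lipschitz Algebras*, 2nd ed., World Scientific, 2018.
12. R. Chiclana, L. García-Lirola, M. Martín and A. Rueda Zoca, *Examples and applications of the density of strongly norm attaining Lipschitz maps*, arXiv:1907.07698.
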